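\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{subsection}

\newcommand{\BA}{\mathbb A}
\newcommand{\BG}{\mathbb G}
\newcommand{\BM}{\mathbb M}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BX}{\mathbb X}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CD}{\mathcal D}
\newcommand{\CG}{\mathcal G}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CY}{\mathcal Y}
\newcommand{\sM}{\mathscr M}
\newcommand{\sN}{\mathscr N}
\newcommand{\sV}{\mathscr V}
\newcommand{\fg}{\mathfrak g}
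\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\spe}{\mathrm{sp}}
\newcommand{\wt}{\widetilde}
\newcommand{\bi}{\bar\imath}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spd}{Spd}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{On the representability of integral local Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Pappas and Rapoport that integral local Shimura varieties of abelian type, with arbitrary quasi-parahoric level, are representable by normal formal schemes when $p\neq2$, and in their cases of type $A$ and $C$ when $p=2$. The same argument identifies the complete local rings with those of the local model.

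The formal scheme is built from the local model by successive approximation, using that Frobenius is contracting. The only deformation theory needed is that of $p$-divisible groups without additional structure. For $p=2$, the proof applies whenever the absolutely simple factors of the adjoint group split over unramified extensions of their fields of definition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(G,b,\mu)$ be a local Shimura datum over $\BQ_p$, with reflex field $E$, and let $\CG$ be a quasi-parahoric group scheme for $G$. Scholze and Weinstein \cite[\S25]{SW} attach to these data a $v$-sheaf $\CM^{\rm int}_{\CG,b,\mu}$ over $\Spd O_{\breve E}$, which classifies framed $\CG$-shtukas. Scholze's conjecture predicts that this $v$-sheaf comes from a normal formal scheme. For $\GL_n$, and in many (P)EL cases, the formal scheme is a Rapoport--Zink space \cite{RZ}. The main theorem of Pappas and Rapoport in \cite{PR} proves the conjecture for data of abelian type if $p\neq 2$, and for certain groups of type $A$ or $C$ if $p=2$. The purpose of this paper is to give a simpler proof of that theorem.

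The proof in \cite{PR} has three parts. First, for suitable data of Hodge type, the formal completions of $\CM^{\rm int}_{\CG,b,\mu}$ are identified. This uses the versal deformations with crystalline tensors of Kisin, Pappas and Zhou \cite{KP,KZ,KPZ}, and through them Zink's displays, Breuil--Kisin modules and the existence of \emph{very good} Hodge embeddings. Second, the completions are assembled into a formal scheme by the method of \cite[Thm.~3.7.1]{PR2}. Third, a long d\'evissage passes to general $G$ and $\CG$; it involves period maps, topological flatness and the geometry of $\mathrm{Bun}_G$. The case $p=2$ is handled separately, by (P)EL moduli problems.

We know of no other proof in this generality. At hyperspecial level, Bartling \cite{Ba} (under a nilpotence condition) and Ito \cite{Ito} treat the formal completions for arbitrary groups. Takaya \cite{Ta} passes from hyperspecial level to smaller parahorics. Data which come from global Shimura varieties can be studied globally, see \cite{PR2} and Shen--Wu \cite{ShW}. Daniels, van Hoften, Kim and Zhang \cite{DHKZ} extend the quasi-parahoric d\'evissage to stacks of shtukas, and Yang \cite{Ya} extends the constructions of \cite{KP,KPZ} to some cases with $p=2$.

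Our approach is as follows. Locally for the $v$-topology, a shtuka is a matrix $h$, taken up to $\phi$-conjugation. A point of the local model $\BM$ is a matrix of the same kind, taken up to left multiplication. If $n$ is close to $1$, then $nh$ is $\phi$-conjugate to $h\phi(n)$, and $\phi(n)$ is much closer to $1$. Thus the main effect of left multiplication is to change the trivialization of the de Rham realization. Let $\wt\CM$ classify shtukas with such a trivialization. In the Hodge type case, we pull back $r=\dim G$ functions from the analogous space for $\GL_n$, and show by successive approximation that
\[
\wt\CM\longrightarrow \BM\times\BA^r
\]
has a unique lifting property. This exhibits $\wt\CM$ as a formal scheme along a whole open subset of its reduced locus. There is therefore no passage from completions to a global object, and flatness and normality are inherited from $\BM$. On the Hodge embedding we need only a condition on Lie algebras, which is easy to arrange. The d\'evissage comes down to solving the equation $u^{-1}\phi(u)=n$.

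Apart from standard algebraic geometry and Bruhat--Tits theory, we rely on four inputs: the Rapoport--Zink space for $\GL_n$ with Grothendieck--Messing theory; Dieudonn\'e theory over perfectoid rings; Ansch\"utz's purity theorem; and the basic theory of Witt vector flag varieties and local models. All four are also inputs to \cite{PR}. We use no result of \cite{PR,PR2,KP,KZ,KPZ}.

Several ideas are borrowed. The two descriptions by matrices in \S\ref{s:prelim} are a version in families of Gleason's $v$-sheaf local model diagram \cite{Gl}, as used in \cite[\S3]{PR}. We do not split the torsors in that diagram, comp.~\cite[Rem.~3.6.3]{PR}. Successive approximation by means of Frobenius is familiar for shtukas in equal characteristic, e.g.~\cite{HV}, and Ito \cite{Ito} also deforms along powers of a Teichm\"uller element. The trivialization of the de Rham realization and the slicing at the end of \S\ref{ss:formal} go back to \cite[Ch.~3]{RZ}. Lemma \ref{key} uses Dwork's trick. The strategy of reducing to Hodge type one component at a time, and the statement of Theorem \ref{adthm}, are due to Pappas and Rapoport. The group in \S\ref{ss:exist} is constructed as in Deligne \cite{De} and \cite[\S7.2]{PR}. What we believe to be new is the argument of \S\S\ref{ss:key}--\ref{ss:formal} and the short proof of Theorem \ref{adthm}.

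The hypothesis on $p$ enters only through one exponential series in \S\ref{ss:exist}. We do not treat the remaining groups of abelian type for $p=2$, nor data which are not of abelian type. Nor do we revisit the decomposition theorem \cite[Thm.~2.5.7]{PR}, which is not needed here.

\section{Statements of the main results}

\subsection{Groups}
Let $k=\bar{\mathbb F}_p$, $W=W(k)$ and $L=W[1/p]$. We denote every Frobenius by $\phi$. Let $G$ be a reductive group over $\BQ_p$, and let $\mu$ be a conjugacy class of minuscule cocharacters with reflex field $E$. We write $O$ for the ring of integers of $\breve E$. When several groups are compared, we work over one ring $O$ which contains all these rings of integers, and we suppress the base changes.

The pair $(G,\mu)$ is of \emph{Hodge type} if $G$ has a faithful representation on which all weights of $\mu$ are $0$ or $1$. It is of \emph{abelian type} if $(G_\ad,\mu_\ad)$ is the adjoint pair of a pair of Hodge type. Write
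\[
(G_\ad,\mu_\ad)=\prod\nolimits_i(\Res_{F_i/\BQ_p}H_i,\mu_i),
\]
with $H_i$ absolutely simple. We consider the following conditions.
\begin{itemize}
\item[(A)] $p\ne2$.
\item[(B$'$)] $p=2$, and each $H_i$ with $\mu_i\neq1$ splits over an unramified extension of $F_i$.
\end{itemize}
Condition (B) of \cite{PR} asks that $p=2$ and that each such $H_i$ be $\mathrm{PGSp}_{2n}$ or an inner form of $\mathrm{PGL}_n$. It implies (B$'$).

Let $\kappa\colon G(L)\to\pi_1(G)_{\rm in}$ be the Kottwitz homomorphism, with values in the inertia coinvariants. A \emph{quasi-parahoric group scheme} is a smooth affine $\BZ_p$-model $\CG$ of $G$ of the following kind. For some $\phi$-stable facet $\mathfrak F$ in the building of $G_\ad$ over $L$, the group $\CG(W)$ stabilizes $\mathfrak F$ and contains the parahoric subgroup of $\mathfrak F$ with finite index. The neutral component $\CG^\circ$ is then the parahoric group scheme, and $\CG(W)$ consists of the elements of the stabilizer of $\mathfrak F$ whose image under $\kappa$ lies in the finite subgroup $\pi_0(\CG)$.

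An \emph{ad-isomorphism} $f\colon(\CG,\mu)\to(\CG',\mu')$ is a homomorphism which preserves the centers of the generic fibers, induces $G_\ad\simeq G'_\ad$, matches the facets, and takes $\mu$ to $\mu'$. An example is $\CG^\circ\to\CG$.

\subsection{The local model}\label{ss:LM}
Let $\Gr_\CG$ be the Beilinson--Drinfeld Grassmannian over $\Spd O$, and let $\Fl_\CG=LG/L^+\CG$ be the Witt vector flag variety over $k$. We use the following facts.
\begin{itemize}
\item[(M1)] $\Fl_\CG$ is an increasing union of perfections of projective schemes. Its connected components are the fibers of the Kottwitz map to $\pi_1(G)_{\rm in}/\pi_0(\CG)$. An ad-isomorphism maps each component isomorphically onto a component. See \cite{BS}, \cite[Prop.~1.21]{Zhu}, \cite[\S21]{SW}.
\item[(M2)] The $v$-sheaf local model is a closed $L^+\CG$-stable subsheaf of $\Gr_\CG$, whose generic fiber is the Schubert cell of $\mu$. It is represented by a flat projective $O$-scheme $\BM=\BM_{\CG,\mu}$ with reduced special fiber $\BM_k$, and $\BM_k^\perf$ is a closed subscheme of $\Fl_\CG$. See \cite{AGLR,GL}. In particular, $\BM$ is normal and $\BM_k$ is connected.
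\item[(M3)] An ad-isomorphism induces an isomorphism $\BM_{\CG,\mu}\simeq\BM_{\CG',\mu'}$. See \cite[Prop.~21.4.3, Prop.~21.5.1]{SW}.
\end{itemize}
For an ad-isomorphism, these facts imply:
\begin{itemize}
\item[(M4)] Inside the component of $\Fl_\CG$ which contains it, $\BM_k^\perf$ is the inverse image of the corresponding subscheme of $\Fl_{\CG'}$.
\end{itemize}

For $b\in G(L)$, the affine Deligne--Lusztig variety is the closed locus
\[
X=X_{\CG,b,\mu}=\{gL^+\CG\in\Fl_\CG\mid \phi(g)^{-1}b^{-1}g\,L^+\CG\in\BM_k^\perf\}.
\]
We call $b$ \emph{admissible for $\CG$} if $1\in X(k)$, that is, if $b^{-1}\CG(W)\in\BM(k)$.

\subsection{The integral local Shimura variety}
Let $S$ be a perfectoid space over $k$ with an untilt $S^\sharp$ over $O$. An $S$-point of the $v$-sheaf $\CM=\CM^{\rm int}_{\CG,b,\mu}$ of \cite[Def.~25.1.1]{SW} is an isomorphism class of the following data:
\begin{itemize}
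\item a $\CG$-torsor $\mathscr P$ on $\CY_{[0,\infty)}(S)$;
\item an isomorphism $\phi^*\mathscr P\simeq\mathscr P$ away from $S^\sharp$, meromorphic along $S^\sharp$ and bounded by $\mu$;
\item a framing, i.e., the germ for $r\to\infty$ of an isomorphism of $\mathscr P|_{\CY_{[r,\infty)}(S)}$ with the trivial torsor, carrying the Frobenius to $b\phi$.
\end{itemize}
Our sign convention is that of \cite{PR}: a Frobenius $h\phi$ is bounded by $\mu$ if the coset of $h^{-1}$ lies in the local model. For a local Shimura datum one requires $[b]\in B(G,\mu^{-1})$. We shall not need this condition.

\subsection{Statement of the main results}
Call a formal scheme \emph{good} if it is normal, flat and locally formally of finite type over $O$. The next two theorems contain \cite[Thm.~2.5.4, Thm.~2.5.5]{PR}.

\begin{theorem}\label{main}
Let $(G,b,\mu)$ be a local Shimura datum of abelian type which satisfies {\rm(A)} or {\rm(B$'$)}, and let $\CG$ be a quasi-parahoric group scheme for $G$. There is a good formal scheme $\sM$ with $\sM^\Diamond\simeq\CM^{\rm int}_{\CG,b,\mu}$ over $\Spd O_{\breve E}$.
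\end{theorem}

\begin{theorem}\label{local}
In this situation, $(\sM_{\rm red})^\perf=X$. The complete local ring of $\sM$ at a point $g\CG(W)\in X(k)$ is isomorphic, over $O_{\breve E}$, to that of $\BM$ at $\phi(g)^{-1}b^{-1}g\,\CG(W)$.
\end{theorem}

The functor $\sM\mapsto\sM^\Diamond$ is fully faithful on good formal schemes \cite[Prop.~18.4.1]{SW}. In particular, $\sM$ is unique.

\subsection{The plan of the proof}
In \S\ref{s:prelim} we describe $\CM$ and $\BM$ by matrices. The proof then has three steps.

\smallskip
\noindent{\sl Step 1.} An ad-isomorphism induces an isomorphism between the parts of $\CM$ which lie over the neutral components of the flag varieties (\S\ref{s:ad}).

\smallskip
\noindent{\sl Step 2.} The theorems hold if there is a \emph{saturated} Hodge embedding (\S\S\ref{ss:aim}--\ref{ss:formal}).

\smallskip
\noindent{\sl Step 3.} There are enough saturated embeddings (\S\ref{ss:exist}) to reach every component of $\CM$ by Step 1 (\S\ref{s:proofs}).

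\section{Preliminaries}\label{s:prelim}

\subsection{Products of points}\label{ss:points}
Let $S=\Spa(R,R^+)$ be affinoid perfectoid over $k$, with an untilt over $O$. Put
\[
A=W(R^+),\qquad \theta\colon A\to B=R^{\sharp+}=A/\xi,\qquad I=\bigcup\nolimits_\varpi[\varpi]A,\qquad \bar A=A/I,
\]
where $\varpi$ runs through the pseudo-uniformizers of $R^+$. We also write $\varpi$ for the nonzerodivisor $\theta([\varpi])\in B$. Put
\[
\bar R=R^+/R^{\circ\circ}=B/B^{\circ\circ}=\bar A/p .
\]
The ring $A$ is $[\varpi]$-adically complete. The quotient $A/[\varpi]$ is $p$-torsion free, and in it $\xi$ differs from a unit multiple of $p$ by a nilpotent element. So $A/[\varpi]$ is also $\xi$-torsion free. In $\bar A$ we have $(\xi)=(p)$, and the $p$-adic completion of $\bar A$ is $W(\bar R)$. A bar over an element denotes reduction modulo $I$.

We call $S$ a \emph{product of points} if $R^+=\prod_jC_j^+$, with the topology defined by $\varpi=(\varpi_j)$, where the $(C_j,C_j^+)$ are algebraically closed affinoid perfectoid fields. Then $B=\prod_jC_j^{\sharp+}$. Each connected component of $\Spec R^+$, $\Spec R$ or $\Spec\bar R$ is the spectrum of a valuation ring with algebraically closed fraction field, so all \'etale covers of these schemes split. Hence $\CG$-torsors over $A$, $\bar A$ and $B$ are trivial. If $\mathscr Y$ is a formal scheme locally formally of finite type over $O$, then $\mathscr Y^\Diamond(S)$ is the set $\mathscr Y(B)$ of morphisms $\Spf B\to\mathscr Y$.

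Products of points form a basis of the $v$-topology, so a morphism of $v$-sheaves is the same as a natural transformation on them. \emph{From now on, $S$ is a product of points unless we say otherwise, and ``representable'' refers to such $S$.}

\begin{lemma}\label{purity}
Every $\CG$-torsor on $\CY_{[0,\infty]}(S)=\Spa A\setminus V(p,[\varpi])$ is trivial, and the ring of functions on this space is $A$.
\end{lemma}

\begin{proof}
By Kedlaya's theorem \cite[Thm.~3.8]{Ke}, in its form for torsors (see \cite{Gl}), we may replace the adic space by $\Spec A\setminus V(p,[\varpi])$. This gives the second assertion. For parahoric $\CG$, the first is Ansch\"utz's theorem \cite[Prop.~11.5]{An}. The extension to quasi-parahorics is as in \cite[\S3.2]{PR}: the obstruction to reducing a torsor to $\CG^\circ$ is a $\pi_0(\CG)$-torsor on $\Spec R$, and this is trivial.
\end{proof}

\subsection{Shtukas as matrices}
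For any affinoid perfectoid $S$, put
\[
A^\dagger=\varinjlim\nolimits_r\CO(\CY_{[r,\infty]}(S))=\varinjlim\nolimits_\varpi A\langle[\varpi]/p\rangle[1/p].
\]
Then $\xi$ is a unit in $A^\dagger$, and $A^\dagger/IA^\dagger=\bar A[1/p]$.

\begin{lemma}\label{framing}
Let $S$ be affinoid perfectoid. Let $h\in G(A^\dagger)$ and $\bi\in G(\bar A[1/p])$ satisfy $\bar h=\bi^{-1}b\phi(\bi)$. Then $\bi$ has a unique lift $i\in G(A^\dagger)$ with $h=i^{-1}b\phi(i)$.
\end{lemma}

\begin{proof}
For a representation $V$ of $G$, consider the operator $\Theta(y)=b\phi(y)h^{-1}$ on $\End V\otimes A^\dagger$. Let $y$ have entries in $IA^\dagger$. For suitable $\varpi$ and $c$, the entries of $\Theta^l(y)$ lie in $p^{-cl}[\varpi]^{p^l}A\langle[\varpi]/p\rangle$ for all $l\geq1$, so they tend to $0$. Thus $1-\Theta$ is bijective on $\End V\otimes IA^\dagger$, and $\bi$ has a unique $\Theta$-fixed lift $i_V$. By uniqueness, the $i_V$ are compatible with morphisms and tensor products. They therefore define $i\in G(A^\dagger)$.
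\end{proof}

For $h\in\CG(A[1/\xi])$, let $\pi(h)\in\Gr_\CG(S)$ be the coset of $h^{-1}$. Define
\begin{align*}
\CL(S)&=\{h\in\CG(A[1/\xi])\mid \pi(h)\in\BM^\Diamond(S)\},\\
\CP(S)&=\{(h,\bi)\in\CL(S)\times G(\bar A[1/p])\mid \bar h=\bi^{-1}b\phi(\bi)\}.
\end{align*}
The group $\CG(A)$ acts on $\CP(S)$ by $(h,\bi)\cdot g=(g^{-1}h\phi(g),\bi\bar g)$.

\begin{proposition}\label{matrices}
There are natural bijections
\[
\pi\colon\CG(A)\backslash\CL(S)\xrightarrow{\sim}\BM(B),\qquad \CP(S)/\CG(A)\xrightarrow{\sim}\CM(S).
\]
\end{proposition}

\begin{proof}
A pair $(h,\bi)$ gives the trivial torsor with Frobenius $h\phi$, framed by the element $i$ of Lemma \ref{framing}. Conversely, let a framed shtuka be given. Use the framing to glue its torsor to the trivial torsor on $\CY_{[r,\infty]}(S)$, with Frobenius $b\phi$. By Lemma \ref{purity} the result is trivial. In a trivialization, the Frobenius is given by some $h\in\CG(A[1/\xi])$ and the framing by some $i\in G(A^\dagger)$. An isomorphism of framed shtukas extends to the glued torsors, so it is given by an element of $\CG(A)$. This proves the second bijection.

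A point of $\Gr_\CG(S)$ is a torsor on $\CY_{[0,\infty)}(S)$ with a meromorphic trivialization away from $S^\sharp$. The same gluing gives $\Gr_\CG(S)=\CG(A[1/\xi])/\CG(A)$, and the first bijection follows.
\end{proof}

\subsection{The specialization map}\label{ss:sp}
Beauville--Laszlo gluing and the triviality of torsors over $\bar A$ give
\[
\Fl_\CG(\bar R)=G(\bar A[1/p])/\CG(\bar A).
\]
For $h\in\CL(S)$, the image of $\pi(h)\in\BM(B)$ in $\BM(\bar R)$ is the coset of $\bar h^{-1}$, comp.~\cite[Prop.~4.14]{AGLR}. Indeed, it suffices to check this at the generic points of $\Spec\bar R$, so we may assume $R^+=O_C$. Then $h^{-1}$ and $\pi(h)$ define two maps from $\Spd B$ to the separated $v$-sheaf $\Gr_\CG$. They agree on the dense open subspace $S$, hence everywhere.

We therefore obtain a natural map
\[
\spe\colon\CM(S)\to X(\bar R),\qquad (h,\bi)\mapsto\bi\,\CG(\bar A).
\]
Since $\CG$ is smooth, $\CG(A)\to\CG(\bar A)$ is surjective. Let $\Gamma$ be its kernel. Proposition \ref{matrices} now has the following consequence.

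\begin{corollary}\label{fibers}
Let $\bi\in G(\bar A[1/p])$ represent $x\in X(\bar R)$, and put $H=\{h\mid(h,\bi)\in\CP(S)\}$.
\begin{itemize}
\item[a)] The fiber $\spe^{-1}(x)$ is the quotient of $H$ by $\phi$-conjugation by $\Gamma$.
\item[b)] The map $\pi$ identifies $\Gamma\backslash H$ with the fiber of $\BM(B)\to\BM(\bar R)$ over the coset of $\phi(\bi)^{-1}b^{-1}\bi$.\qed
\end{itemize}
\end{corollary}

For a connected component $\tau$ of $\Fl_\CG$, put $X^\tau=X\cap\tau$ and $\CM^\tau(S)=\spe^{-1}(X^\tau(\bar R))$. Idempotents of $\bar R$ lift to $R^+$. Hence, if each $\CM^\tau$ is represented by a formal scheme, their disjoint union represents $\CM$. We denote the neutral component by $\tau=0$.

\section{Ad-isomorphisms}\label{s:ad}

\subsection{The aim of this section}
The following result handles both the change of $G$ and the passage between $\CG$ and $\CG^\circ$, comp.~\cite[\S\S4--5]{PR}.

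\begin{theorem}\label{adthm}
Let $f\colon(\CG,\mu)\to(\CG',\mu')$ be an ad-isomorphism. Let $b$ be admissible for $\CG$, and put $b'=f(b)$. Then $f$ induces isomorphisms $X^0\simeq X'^{\,0}$ and $\CM^0\simeq\CM'^{\,0}$.
\end{theorem}

Here a prime marks the objects attached to $(\CG',b',\mu')$.

\subsection{Proof of Theorem \ref{adthm}}
We start with two observations.

First, the map $u\mapsto u^{-1}\phi(u)$ is a bijection of $\Gamma$, and likewise of $\Gamma'$ (comp.~\cite[Lem.~3.6.1]{PR}). Indeed, $\phi^l(n)\to1$ for each $n\in\Gamma$. So the equation $u=\phi(u)n^{-1}$ has the unique solution $u=\lim_l\phi^l(n)^{-1}\cdots\phi(n)^{-1}n^{-1}$.

Second, $G'$ acts on $G$ through $G_\ad$. We write $g*h$ for this action, so that
\[
f(g*h)=gf(h)g^{-1},\qquad f(u)*h=uhu^{-1}.
\]
The group $\CG'^\circ(W)$ preserves $\mathfrak F$ and $\kappa$, hence $\CG(W)$. By \cite[1.7.6]{BT}, the action extends to an action of $\CG'^\circ$ on $\CG$. We claim that $\Gamma'\subset\CG'^\circ(A)$ preserves $\CL(S)$. Since the local model is closed, this can be checked at geometric points of $S$. If the untilt has characteristic $0$, the claim holds because $G(B^+_{\rm dR})\to G_\ad(B^+_{\rm dR})$ is surjective. In characteristic $p$ it follows from (M4), because the action preserves $\kappa$.

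Now we prove the theorem. If $g$ lies in the neutral component of $\Fl_\CG$, then $\phi(g)^{-1}b^{-1}g$ lies in the component of $b^{-1}$, which contains $\BM_k^\perf$. So (M1) and (M4) give $X^0\simeq X'^{\,0}$.

Fix $\bi$ representing a point of $X^0(\bar R)$. Let $H$ and $H'$ be the sets which Corollary \ref{fibers} attaches to $\bi$ and $f(\bi)$. The group $\Gamma'$ acts on $H$ through $*$. By (M3) and Corollary \ref{fibers} b),
\begin{equation}\label{left}
f\colon\Gamma\backslash H\xrightarrow{\sim}\Gamma'\backslash H'.
\end{equation}
By Corollary \ref{fibers} a), we must show that $f$ is also bijective on $\phi$-conjugacy classes.

\emph{Surjectivity.} Let $h'\in H'$. By \eqref{left}, $h'=nf(h)$ with $n\in\Gamma'$ and $h\in H$. Write $n=g^{-1}\phi(g)$ with $g\in\Gamma'$. Then $gh'\phi(g)^{-1}=f(\phi(g)*h)$ lies in $f(H)$.

\emph{Injectivity.} Let $h_1,h_2\in H$ and $g\in\Gamma'$ satisfy
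\[
f(h_2)=g^{-1}f(h_1)\phi(g)=g^{-1}\phi(g)\cdot f(\phi(g)^{-1}*h_1).
\]
By \eqref{left}, $h_2=n\cdot(\phi(g)^{-1}*h_1)$ for some $n\in\Gamma$, and then $f(n)=g^{-1}\phi(g)$. Write $n=u^{-1}\phi(u)$ with $u\in\Gamma$. Uniqueness in $\Gamma'$ gives $f(u)=g$. Hence $h_2=u^{-1}h_1\phi(u)$.\qed

\section{The Hodge type case}

\subsection{Saturated embeddings}\label{ss:aim}

\begin{definition}
A \emph{saturated Hodge embedding} of $(\CG,\mu)$ is a representation $\CG\to\GL(\Lambda)$ on a finite free $\BZ_p$-module such that:
\begin{itemize}
\item[a)] its generic fiber is faithful, and all weights of $\mu$ are $0$ or $1$;
\item[b)] $\CG(W)=G(L)\cap\GL(\Lambda_W)$;
\item[c)] $\Lie\CG=\Lie G\cap\End\Lambda$.
\end{itemize}
We do not require $\CG\to\GL(\Lambda)$ to be a closed immersion.
\end{definition}

\begin{theorem}\label{hodge}
Let $p$ be any prime. Suppose that $(\CG,\mu)$ has a saturated Hodge embedding and that $b$ is admissible for $\CG$. Then the conclusions of Theorems \ref{main} and \ref{local} hold.
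\end{theorem}

We keep these hypotheses until the end of \S\ref{ss:formal}. Put $\fg=\Lie\CG$, $r=\dim G$, and let $d$ be the multiplicity of the weight $1$. By c), $\fg$ is a direct summand of $\End\Lambda$.

By b), the map $\Fl_\CG\to\Fl_{\GL(\Lambda)}$ is injective on $k$-points. Bounded subsets have bounded inverse images, so the map is perfectly proper. It is therefore a closed immersion of perfect ind-schemes, by \cite[Lem.~3.8]{BS}.

The local model for $\GL(\Lambda)$ is the Grassmannian $\Gr_d$ of rank $d$ quotients of $\Lambda$. For $h\in\CL(S)$ we have
\begin{equation}\label{minuscule}
\xi\Lambda_A\subset h^{-1}\Lambda_A\subset\Lambda_A,
\end{equation}
and the image of $\pi(h)$ in $\Gr_d(B)$ is given by the submodule $h^{-1}\Lambda_A/\xi\Lambda_A$ of $\Lambda_B$. The map $\BM(B)\to\Gr_d(B)$ is injective, because it is so on geometric points of both fibers.

\subsection{The Rapoport--Zink space}\label{ss:RZ}
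We use the covariant Dieudonn\'e crystal, normalized as the linear dual of the crystal of \cite{BBM}. Its slopes lie in $[-1,0]$. Let $\BX$ be the $p$-divisible group over $k$ with Dieudonn\'e module $(\Lambda_W,\phi(b)\phi)$. Let $\sN$ be the Rapoport--Zink space of $p$-divisible groups with a quasi-isogeny to $\BX$. It is formally smooth and locally formally of finite type over $W$ \cite[Thm.~2.16]{RZ}. The perfection of $\sN_{\rm red}$ is the affine Deligne--Lusztig variety for $\GL(\Lambda)$ \cite[Prop.~3.11]{Zhu}. So $X$ is a closed subscheme of $(\sN_{\rm red})^\perf$.

The crystal of the universal $p$-divisible group gives a vector bundle $\CD$ with connection on $\sN$. Let $\wt\sN\to\sN$ be the $\GL(\Lambda)$-torsor of trivializations $\epsilon\colon\Lambda\otimes\CO\simeq\CD$. The Hodge filtration defines a morphism $q\colon\wt\sN\to\Gr_d$. Let $\omega$ be the connection form on $\wt\sN$, with values in $\End\Lambda$.

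Concretely, let $z$ and $z'$ be points of $\wt\sN$ which agree modulo a square-zero ideal $\mathfrak a$. Then $z'-z$ is a tangent vector with coefficients in $\mathfrak a$. The trivial divided powers on $\mathfrak a$ identify $z^*\CD$ with $z'^*\CD$, and under this identification
\[
\epsilon^{-1}\epsilon'=1+\omega(z'-z).
\]
In particular $\omega(z\nu-z)=\nu-1$ for $\nu\in\GL(\Lambda)$ congruent to $1$ modulo $\mathfrak a$. The Grothendieck--Messing theorem \cite{Me} says that
\begin{equation}\label{GM}
(dq,\omega)\colon T_{\wt\sN}\xrightarrow{\sim}q^*T_{\Gr_d}\oplus(\End\Lambda\otimes\CO).
\end{equation}
For $Y\in\End\Lambda$, let $v(Y)$ be the vector field which corresponds to $(0,Y)$.

We recall two results of Dieudonn\'e theory. Here $S$ is any affinoid perfectoid with an untilt, and $h\in\GL(\Lambda\otimes A[1/\xi])$ satisfies \eqref{minuscule}.
\begin{itemize}
\item[(D1)] The Breuil--Kisin--Fargues module $(\Lambda_A,\phi(h)\phi)$ corresponds to a $p$-divisible group over $B$. This is functorial, and compatible with base change of integral perfectoid rings. The value of the crystal on $A_\crys(B)$ is $\Lambda\otimes A_\crys(B)$, with Frobenius $\phi(h)\phi$. The Hodge filtration in $\Lambda_B$ is $h^{-1}\Lambda_A/\xi\Lambda_A$. See \cite[Thm.~17.5.2]{SW}, and also \cite{Lau,ALB}.
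\item[(D2)] Over $R^+/\varpi$, the Dieudonn\'e functor is fully faithful up to isogeny \cite[Thm.~A]{SW13}.
\end{itemize}
Suppose that $\bar h=\bi^{-1}b\phi(\bi)$, and let $i$ be the lift given by Lemma \ref{framing}. We have $A^\dagger=\varinjlim_\varpi A_\crys(R^+/\varpi)[1/p]$. So by (D2), $\phi(i)$ is induced by a unique quasi-isogeny to $\BX$, defined modulo some $\varpi$. Together with the trivialization in (D1), this gives a point
\[
z(h,\bi)\in\wt\sN(B).
\]
This is the construction used in \cite[\S25.1]{SW}. It is natural in $S$. Put $\vartheta=\theta\circ\phi\colon A\to B$. For $g\in\GL(\Lambda_A)$, functoriality gives
\begin{equation}\label{equiv}
z((h,\bi)\cdot g)=z(h,\bi)\cdot\vartheta(g).
\end{equation}
The image of $z(h,\bi)$ in $\wt\sN(\bar R)$ depends only on $\bi$. When $\bi$ is fixed, we write $z(h)$.

\subsection{A congruence}\label{ss:key}
The next lemma concerns only $\GL(\Lambda)$. It says that a small change of $h$ moves $z(h)$ by a small amount, and horizontally to first order.

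\begin{lemma}\label{key}
Let $m\geq1$, and let $n\in\GL(\Lambda_A)$ be congruent to $1$ modulo $[\varpi]^{m+1}$. Then
\[
z(hn)\equiv z(h)\bmod\varpi^m,\qquad \omega(z(hn)-z(h))\equiv0\bmod\varpi^{2m}.
\]
\end{lemma}

\begin{proof}
The congruences can be checked in each factor of $B$, so we may assume $R^+=C^+$. We replace $\varpi^m$ by a variable, in order to obtain thickenings without $p$-torsion.

Write $n=1+[\varpi]^{m+1}Y$. Consider the closed perfectoid disc over $S$, with coordinate $t$ and untilted ring $B'=B\langle t^{1/p^\infty}\rangle$. Over it, put $n_t=1+[t\varpi]Y$. We obtain points $z_t=z(hn_t)$ and $z_0=z(h)$ of $\wt\sN(B')$. They agree at $t=0$. At $t=\varpi^m$ they become $z(hn)$ and $z(h)$.

Fix a large integer $N$. If $B$ has characteristic $0$, put $T=A_\crys(B)$ and $\mathfrak n=p^NB$. If $B$ has characteristic $p$, put $T=A/[\varpi]^N$ and $\mathfrak n=\varpi^NB$. In both cases $\mathfrak n\subset\varpi^{2m}B$, and $T$ is a $p$-complete, $p$-torsion free divided power thickening of $B/\mathfrak n$. In $T$, the element $\phi(\xi)$ is a unit multiple of $p$. For $c\in\BZ[1/p]$ with $c>0$, put
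\[
B_c=(B/\mathfrak n)[t^{1/p^\infty}]/(t^c),\qquad T_c=\big(T[t^{1/p^\infty}]/(t^c)\big)^\wedge_p .
\]
Then $T_c$ is a $p$-torsion free divided power thickening of $B_c$. It receives a $\phi$-equivariant map from $A_\crys(B')$ with $[t]\mapsto t$.

\smallskip
\noindent\emph{Claim. Let $c\leq1$, and suppose $z_t=z_0$ over $B_c$. Then $\omega(z_t-z_0)=0$ over $B_{2c}$.}
\smallskip

Let us first deduce the lemma. We have $\varinjlim_{c\to0}B_c=B/\mathfrak n$, and $\wt\sN$ is locally formally of finite type. So $z_t=z_0$ over $B_c$ for some $c>0$. By (D1), $q(z_t)\equiv q(z_0)$ modulo $t$. The Claim and \eqref{GM} then give $z_t=z_0$ over $B_{\min(2c,1)}$. After finitely many steps we reach $c=1$, and the Claim gives $\omega(z_t-z_0)=0$ over $B_2$. Now put $t=\varpi^m$.

To prove the Claim, note that $T_{2c}$ is also a divided power thickening of $B_c$, since $t^cT_{2c}$ has square zero. The map $T_{2c}\to B_{2c}$ is a morphism of such thickenings, where $t^cB_{2c}$ has the trivial divided powers. The equality $z_t=z_0$ identifies the two $p$-divisible groups over $B_c$, compatibly with their quasi-isogenies. Evaluating the crystal on $T_{2c}$, we obtain
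\[
u\in\GL(\Lambda\otimes T_{2c}),
\]
whose image over $B_{2c}$ is $1+\omega(z_t-z_0)$. We show that $u=1$. Since $2c\leq p$, we have $t^p=0$, and hence $\phi(n_t)=1$, over $T_{2c}$. Compatibility with Frobenius therefore reads
\begin{equation}\label{dwork}
u-1=\phi(h)\,\phi(u-1)\,\phi(h)^{-1}.
\end{equation}

Let $a=\varpi^{1/p^e}$ with $e$ large. There is a natural map $T\to A/[a]$. Let $J\subset T_{2c}$ be the ideal of series whose coefficients lie in its kernel. After inverting $p$, the two quasi-isogenies induce the same matrix over $T_{2c}/J$, provided $e$ is large enough, because both are given by lifts of $\phi(\bi)$. As $T_{2c}/J$ is $p$-torsion free, $u\equiv1$ modulo $J$.

By \eqref{minuscule}, $p\phi(h)$ and $\phi(h)^{-1}$ have entries in $T$. Iterating \eqref{dwork}, we see that $p^l(u-1)$ has entries in $\phi^l(J)T_{2c}$ for all $l$. In characteristic $p$, $\phi^l(J)=0$ for large $l$. In characteristic $0$, $J$ is topologically generated by $[a]$ and the elements $[p^\flat]^j/j!$ with $j\geq1$. Some power of $[a]$ is divisible by $p$ in $T$, and $\phi^l([p^\flat]^j/j!)$ is divisible by $(p^lj)!/j!$. So $\phi^l(J)\subset p^{e_l}T_{2c}$, where $e_l$ grows exponentially with $l$. In both cases $u=1$.
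\end{proof}

\subsection{Successive approximation}\label{ss:approx}
The homomorphism $\vartheta\colon\CG(A)\to\CG(B)$ is surjective. Let $K$ be its kernel, and put
\[
\wt\CM(S)=\CP(S)/K,\qquad\text{so that}\qquad \CM(S)=\wt\CM(S)/\CG(B).
\]
Similarly, let $\wt X$ be the inverse image of $X$ in the quotient of $LG$ by the kernel of $L^+\CG\to\CG_k^\perf$. It is a $\CG_k^\perf$-torsor over $X$, with the action again defined through $\vartheta$. It maps equivariantly to $\wt\sN$. The class of $\bi$ defines $\spe\colon\wt\CM(S)\to\wt X(\bar R)$. By \eqref{equiv}, $z$ defines a map $\wt\CM(S)\to\wt\sN(B)$, which is compatible with $\spe$.

Given $\varpi$, let $\Gamma_m\subset\Gamma$ be the subgroup of elements congruent to $1$ modulo $[\varpi]^m$. Formal coordinates at the identity of $\CG$ show that
\begin{equation}\label{onto}
\vartheta(\Gamma_m)=\ker\big(\CG(B)\to\CG(B/\varpi^{pm})\big).
\end{equation}

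Let $g\in K$ and $h\in\CL(S)$. Then $\phi(g)\equiv1$ modulo $\xi$, so $\phi(g)$ acts trivially on $\BM(B)\subset\Gr_d(B)$. This shows that $\pi$ defines a map $\wt\CM(S)\to\BM(B)$. By Proposition \ref{matrices}, it also shows that $h\phi(g)h^{-1}\in\CG(A)$. Since $A/[\varpi]^{pm}$ is $\xi$-torsion free, we get
\begin{equation}\label{contract}
h\phi(g)h^{-1}\in\Gamma_{pm}\qquad\text{for all } g\in K\cap\Gamma_m .
\end{equation}

Let $\tilde x\in\wt X(k)$, with image $z_0\in\wt\sN(k)$. Choose a linear map $\lambda\colon\End\Lambda_k\to k^r$ which is bijective on $\fg_k$. This is possible by condition c). Choose functions $f=(f_1,\dots,f_r)$ on an affine open neighborhood $\sV\subset\wt\sN$ of $z_0$ such that
\begin{equation}\label{choice}
f(z_0)=0,\qquad df=\lambda\circ\omega\ \text{ at } z_0 .
\end{equation}
After shrinking $\sV$, the map $D=df\circ v\colon\fg\otimes\CO_\sV\to\CO_\sV^r$ is an isomorphism. Let $U\subset\wt X$ be the inverse image of $\sV$, and put $\wt\CM_U(S)=\spe^{-1}(U(\bar R))$. Finally put $Z=\BM\times\BA^r$. We have maps $(\pi,f\circ z)\colon\wt\CM_U(S)\to Z(B)$ and, defined in the same way, $U\to Z_k^\perf$.

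\begin{proposition}\label{hensel}
The map $\wt\CM_U(S)\to U(\bar R)\times_{Z(\bar R)}Z(B)$ is bijective.
\end{proposition}

\begin{proof}
Fix $\bi$ representing a point of $U(\bar R)$, and let $H$ be as in Corollary \ref{fibers}. By \eqref{onto}, an element of $\CG(A)$ with trivial image in $\CG(\bar R)$ lies in $K\Gamma$. Hence the fiber of $\spe$ over our point is the quotient of $H$ by $\phi$-conjugation by $K\cap\Gamma$.

Let $(y,c)\in\BM(B)\times B^r$ be a lift of the image of $\bi$ in $Z(\bar R)$. By Corollary \ref{fibers} b), the $h\in H$ with $\pi(h)=y$ form one coset $\Gamma h_0$. Put $F(h)=f(z(h))$. We must show that the solutions of $F(h)=c$ in $\Gamma h_0$ form exactly one orbit of $K\cap\Gamma$.

We claim that, for any $\varpi$, $h\in H$, $m\geq2$ and $n\in\Gamma_m$,
\begin{equation}\label{estimate}
F(nh)\equiv F(h)-D_{z(h)}(\vartheta(n)-1)\mod\varpi^{p(m+1)}.
\end{equation}
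Here $\vartheta(n)-1$ is regarded as an element of $\fg\otimes(\varpi^{pm}B/\varpi^{p(m+1)}B)$. Indeed, \eqref{equiv} gives
\[
z(nh)=z(h\phi(n))\cdot\vartheta(n)^{-1},
\]
and $\phi(n)\in\Gamma_{pm}$. By Lemma \ref{key}, $z(nh)\equiv z(h)$ modulo $\varpi^{pm-1}$, and
\[
\omega(z(nh)-z(h))\equiv1-\vartheta(n)\mod\varpi^{2pm-2}.
\]
Moreover $dq(z(nh)-z(h))=0$, because $\pi(nh)=\pi(h)$. So the difference is $v(1-\vartheta(n))$. Since $2pm-2\geq p(m+1)$, we obtain \eqref{estimate}.

\emph{Existence.} We have $F(h_0)\equiv c$ modulo $B^{\circ\circ}$. Choose $\varpi$ so that this congruence holds modulo $\varpi^{2p}$. Suppose $F(h)\equiv c$ modulo $\varpi^{pm}$, with $m\geq2$. By \eqref{onto} and \eqref{estimate}, there is $n_m\in\Gamma_m$ with $F(n_mh)\equiv c$ modulo $\varpi^{p(m+1)}$. The products $n_m\cdots n_2$ converge to some $n\in\Gamma$, and \eqref{estimate} shows that $F(nh_0)=c$.

\emph{Uniqueness.} Let $h$ and $nh$ be solutions. Choose $\varpi$ so that $n\in\Gamma_2$. Suppose $n\in\Gamma_m$, with $m\geq2$. By \eqref{estimate}, $\vartheta(n)\equiv1$ modulo $\varpi^{p(m+1)}$. By \eqref{onto}, we can write $n=g_mn'$ with $g_m\in K\cap\Gamma_m$ and $n'\in\Gamma_{m+1}$. Then
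\[
g_m^{-1}(nh)\phi(g_m)=n''h,\qquad n''=n'\cdot h\phi(g_m)h^{-1}.
\]
By \eqref{contract}, $n''\in\Gamma_{m+1}$. As $n''h$ is again a solution, we can continue. The products $g_2\cdots g_m$ converge to an element $g\in K\cap\Gamma$ with $g^{-1}(nh)\phi(g)=h$.
\end{proof}

\subsection{Proof of Theorem \ref{hodge}}\label{ss:formal}

\begin{lemma}\label{unram}
Zariski locally on $U$, the morphism $U\to Z_k^\perf$ is a closed immersion followed by an \'etale morphism.
\end{lemma}

\begin{proof}
Both schemes are separated and locally perfectly of finite type over $k$. We first show that the diagonal of the morphism is open. Otherwise, some curve in $U\times_{Z_k^\perf}U$ meets the diagonal without lying in it. This gives distinct points $u_1,u_2\in U(O_C)$ with the same reduction and the same image in $Z(O_C)$. Here $C$ is a completed algebraic closure of $k(\!(s)\!)$.

Represent $u_j$ by $g_j\in G(W(O_C)[1/p])$. Take $S=\Spa(C,O_C)$ with its untilt of characteristic $p$. By Proposition \ref{hensel}, the two pairs $(g_j^{-1}b\phi(g_j),\bar g_j)$ define the same point of $\wt\CM_U(S)$. The uniqueness in Lemma \ref{framing} gives $g_2\in g_1K$. Thus $u_1=u_2$, a contradiction.

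In particular, the fibers are discrete. Fix a point of $U(k)$. By Zariski's main theorem, after \'etale localization on source and target, the morphism is perfectly finite, with only this point in its fiber. The complement of the diagonal is closed, so its image in the target is closed. We remove this image, which does not contain the image of our point. The morphism is now integral and universally injective, hence a closed immersion of perfect schemes \cite[Lem.~3.8]{BS}.

So the original morphism is unramified, in the sense that it is locally of finite type and has vanishing differentials. Such a morphism has the asserted local form \cite[Tag 0395]{St}.
\end{proof}

\noindent\emph{The functor $\wt\CM$ is representable.} Shrink $U$ so that it is closed in an affine \'etale $Z_k^\perf$-scheme. That scheme corresponds to a formal scheme $Z'$ which is \'etale over the $p$-adic completion of $Z$. Let $\wt\sM_U$ be the completion of $Z'$ along $U$. It is good, because $Z$ is flat, normal and excellent. By Hensel's lemma, $Z'(B)=Z'(\bar R)\times_{Z(\bar R)}Z(B)$. So Proposition \ref{hensel} gives
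\[
\wt\sM_U(B)=U(\bar R)\times_{Z(\bar R)}Z(B)=\wt\CM_U(S).
\]
The sets $U$ cover $\wt X$. By full faithfulness, the $\wt\sM_U$ glue to a good formal scheme $\wt\sM$ which represents $\wt\CM$. In the same way we obtain an action of $\CG$ on $\wt\sM$ and an equivariant morphism $\wt\sM\to\wt\sN$. We have $(\wt\sM_{\rm red})^\perf=\wt X$, compatibly with these structures. Indeed, this can be checked on $k$-points, and each $k$-point is the specialization of a constant $O_C$-point.

\smallskip
\noindent\emph{The quotient by $\CG$.} The stabilizer of a $k$-point of $\wt\sM$ has no nontrivial $k$-point, since $\wt X\to X$ is a torsor. Its Lie algebra is zero, since $\fg_k\subset\End\Lambda_k$ and $\GL(\Lambda)$ acts freely on $\wt\sN$. So the action is free.

Let $\wt\sM_j$ be the subscheme defined by the $j$-th power of the largest ideal of definition. It is stable under $\CG$, since $\CG$ is smooth. The quotient $\sM_j=\wt\sM_j/\CG$ is an algebraic space locally of finite type over $O$, with perfection $X$. It maps to a closed subscheme of $\sN$, and this map is a closed immersion on perfections. So $\sM_j$ is separated and locally quasi-finite over a scheme. It is therefore a scheme \cite[Tag 03XX]{St}.

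By smooth descent, $\sM=\varinjlim_j\sM_j$ is a good formal scheme and $\wt\sM\to\sM$ is a $\CG$-torsor. Since torsors over $\Spf B$ are trivial,
\[
\sM(B)=\wt\sM(B)/\CG(B)=\CM(S).
\]

\smallskip
\noindent\emph{The complete local rings.} Let $x\in X(k)$ and $y\in\BM(k)$ be the images of $\tilde x$. We indicate formal completions by a slash. By construction, $(\pi,f)$ identifies $\wt\sM_{/\tilde x}$ with $\BM_{/y}\times\BA^r_{/0}$. By \eqref{choice}, the differential of $f$ along the $\CG$-orbit of $\tilde x$ is the bijection $\lambda|_{\fg_k}$. So the projection and $f$ also identify $\wt\sM_{/\tilde x}$ with $\sM_{/x}\times\BA^r_{/0}$. Setting $f=0$, we get $\sM_{/x}\simeq\BM_{/y}$.\qed

\subsection{Existence of saturated embeddings}\label{ss:exist}

\begin{proposition}\label{exist}
Let $(G,\mu)$ be an inner twist of an adjoint pair of abelian type which satisfies {\rm(A)} or {\rm(B$'$)}. Let $\CG$ be a parahoric group scheme for $G$. Then there exist $(G_1,\mu_1)$ with the same reflex field, a quasi-parahoric $\CG_1$ with a saturated Hodge embedding, and an ad-isomorphism $(\CG_1^\circ,\mu_1)\to(\CG,\mu)$ which is surjective on $W$-points.
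\end{proposition}

\begin{proof}
By taking products, we may assume that $G$ is $\BQ_p$-simple. If $\mu=1$, take $\CG_1=\CG$ and any closed immersion into some $\GL(\Lambda)$. Now let $\mu\ne1$.

\smallskip
\noindent\emph{The group.} View $\mu$ as a fractional cocharacter of the simply connected cover $G_{\rm sc}$. The \emph{width} of a representation of $G_{{\rm sc},\bar\BQ_p}$ is the difference between its largest and its smallest $\mu$-weight. Width is additive in tensor products. Take the faithful representation of a group of Hodge type provided by the hypothesis. Decompose its irreducible constituents over $\bar\BQ_p$ into tensor products of representations of the simple factors. We obtain a nonempty, finite, Galois stable set $\Sigma$ of irreducible representations of $G_{{\rm sc},\bar\BQ_p}$. Each has width at most $1$ and is nontrivial on exactly one simple factor. Inner twisting does not affect this, because it does not change the Galois action on highest weights.

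Choose a representation $V$ of $G_{\rm sc}$ over $\BQ_p$ whose set of geometric constituents is $\Sigma$. Let $Z_1\subset\GL(V)$ be the torus of units of the center of $\End_{G_{\rm sc}}(V)$. It is an induced torus. Let $G_1$ be generated by $Z_1$ and the image of $G_{\rm sc}$. By Schur's lemma, $G_1/Z_1=G$. There is a unique lift $\mu_1$ of $\mu$ whose smallest weight on each isotypic component is $0$. Its weights are $0$ or $1$, and by uniqueness it has the same reflex field as $\mu$.

Let $\mathfrak F$ be the facet of $\CG$. Choose a maximal $L$-split torus of $G_{1,L}$ whose apartment contains $\mathfrak F$, and let $T_1$ be its centralizer. The torus $T=T_1/Z_1$ is induced, because inertia permutes the simple roots. Extensions of permutation modules split, so $T_1\simeq Z_1\times T$ is induced as well. The group $\CG(W)$ is generated by the parahoric of $T(L)$ and the image of the parahoric of $G_{\rm sc}(L)$. Hence the parahoric $P_{\mathfrak F}\subset G_1(L)$ maps onto $\CG(W)$.

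\smallskip
\noindent\emph{The lattice.} For each vertex $w$ of $\mathfrak F$, choose a lattice $\Lambda_w\subset V_L$ which is stable under the parahoric $P_w\supset P_{\mathfrak F}$. The stabilizer of $\Lambda_w$ is bounded, so it fixes a point of the building. This point is fixed by $P_w$, so it is $w$. The $\Lambda_w$ descend to $\BZ_{p^e}$ for some $e$. Let $\Lambda$ be the direct sum of the descended lattices, viewed as a $\BZ_p$-lattice in a sum of copies of $V$. Then $\Lambda_W=\bigoplus_{w}\bigoplus_{0\le j<e}\phi^j(\Lambda_w)$.

The stabilizer of $\Lambda_W$ in $G_1(L)$ is bounded and $\phi$-stable. It fixes $\mathfrak F$ and contains $P_{\mathfrak F}$. So it equals $\CG_1(W)$ for a quasi-parahoric $\CG_1$. By \cite[1.7.6]{BT}, we obtain homomorphisms $\CG_1^\circ\to\CG$ and $\CG_1\to\GL(\Lambda)$. Conditions a) and b) hold by construction.

\smallskip
\noindent\emph{The Lie algebra.} Let $Y\in\Lie G_{1,L}\cap\End\Lambda_W$. We must show that $Y\in\Lie\CG_{1,W}$. The chosen split torus extends to a split torus in $\CG_{1,W}$, so we may assume that $Y$ is a weight vector.

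Suppose first that $Y\in\Lie T_1$. Write $T_1=\prod_j\Res_{L_j/L}\BG_m$, so that $\Lie T_1=\prod_jL_j$. The eigenvalues of $Y$ on $V$ are integral, and the weights of $V$ generate $X^*(T_1)$. Hence $Y\in\prod_jO_{L_j}$. This is the Lie algebra of the connected N\'eron model of $T_1$, which maps to $\CG_{1,W}$.

Now let $Y$ lie in a relative root space. We show below that $Y^p=0$ on $V$. Then $s\mapsto\exp(sY)$ is a homomorphism $\BG_a\to G_{1,L}$ which takes $W$ into $G_1(L)\cap\GL(\Lambda_W)=\CG_1(W)$. By \cite[1.7.6]{BT} it extends to $\BG_{a,W}\to\CG_{1,W}$. Differentiating gives $Y\in\Lie\CG_{1,W}$.

It remains to show that $Y^p=0$ on each $V'\in\Sigma$. Every absolute root vector $e_\alpha$ has square zero on $V'$. To see this, we may apply a Galois automorphism and assume that $\mu$ is nontrivial on the simple factor which acts on $V'$. If $\mu$ is dominant, the highest root and the highest short root of this factor pair to $1$ with $\mu$. For these roots the assertion follows from the bound on the width. Every other root of the factor is Weyl conjugate to one of them.

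On $V'$, the element $Y$ acts as a linear combination of the $e_\alpha$, where $\alpha$ runs through an orbit of a group of diagram automorphisms of that simple factor. Under (B$'$) the orbit is a single root, and $Y^2=0$. Under (A) it suffices to show that $Y^3=0$, and there are three further possibilities.
\begin{itemize}
\item The orbit consists of two orthogonal roots. Their root vectors commute, so $Y^3=0$.
\item It consists of two roots which form a basis of a system of type $A_2$. Since $e_\alpha^2=0$, the constituents of $V'$ under this $\mathfrak{sl}_3$ have dimension $1$ or $3$. As $Y$ is nilpotent, $Y^3=0$.
\item It consists of three orthogonal roots $\alpha,\beta,\gamma$ of $D_4$. Then $Y^3$ is a multiple of $e_\alpha e_\beta e_\gamma$, and $V'$ is one of the representations of dimension $8$. If roots have squared length $2$, the weights of $V'$ have length $1$. Since $\alpha+\beta+\gamma$ has length $\sqrt6>2$, we get $Y^3=0$.\qedhere
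\end{itemize}
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{local}}\label{s:proofs}

By \S\ref{ss:sp}, it suffices to fix $x=g\CG(W)\in X(k)$, to represent the component $\CM^\tau$ containing $x$, and to find its reduced locus and its complete local ring at $x$.

\subsection{Reduction to an admissible element for $\CG^\circ$}
The map $(h,\bi)\mapsto(h,g^{-1}\bi)$ replaces $b$ by $g^{-1}b\phi(g)$ and $x$ by $1$. So we may assume that $b$ is admissible for $\CG$, that $x=1$ and that $\tau=0$.

By (M3), there is $\gamma\in\CG(W)$ with $b^{-1}\gamma\,\CG^\circ(W)\in\BM_{\CG^\circ,\mu}(k)$. By (M4), $b\gamma^{-1}$ is admissible for $\CG^\circ$. Only the class of $\gamma$ in $\pi_0(\CG)$ matters here. For sufficiently divisible $e$, the product $\gamma_e=\gamma\phi(\gamma)\cdots\phi^{e-1}(\gamma)$ lies in $\CG^\circ(W)$. By Lang's theorem, $\gamma_e=c\,\phi^e(c)^{-1}$ with $c\in\CG^\circ(W)$. Replacing $\gamma$ by $c^{-1}\gamma\phi(c)$, we may assume $\gamma_e=1$.

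Now $\gamma$ is a cocycle for $\BZ_{p^e}/\BZ_p$. It defines an inner form $\CG^*$ of $\CG$, with $\CG^*_W=\CG_W$ and Frobenius $u\mapsto\gamma\phi(u)\gamma^{-1}$. This is a quasi-parahoric group scheme with the same local model over $O$. By Proposition \ref{matrices}, the map $(h,\bi)\mapsto(h\gamma^{-1},\bi)$ gives an isomorphism
\[
\CM^{\rm int}_{\CG,b,\mu}\simeq\CM^{\rm int}_{\CG^*,b\gamma^{-1},\mu}
\]
which is compatible with $\spe$. The point $b^{-1}\CG(W)$ of $\BM$ is moved by the automorphism $\gamma$, so its complete local ring does not change. Thus, after replacing $G$ by an inner twist, we may assume that $b$ is admissible for $\CG^\circ$.

\subsection{End of the proof}
Let $\CG_\ad$ be the parahoric group scheme of $G_\ad$ with the same facet as $\CG$. Apply Proposition \ref{exist} to it. We obtain ad-isomorphisms
\[
\CG\longleftarrow\CG^\circ\longrightarrow\CG_\ad\longleftarrow\CG_1^\circ\longrightarrow\CG_1 .
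\]
All the reflex fields are contained in $E$, so we can work over $O=O_{\breve E}$ throughout. The element $b_\ad$ is admissible for $\CG_\ad$. By (M3) and the surjectivity of $\CG_1^\circ(W)\to\CG_\ad(W)$, it lifts to an element $b_1\in G_1(L)$ which is admissible for $\CG_1^\circ$.

Theorem \ref{adthm}, applied to the four arrows, identifies $\CM^0$ and $X^0$ for $(\CG,b,\mu)$ with the corresponding objects for $(\CG_1,b_1,\mu_1)$. It preserves the base point $1$. By (M3) the local models are identified as well, and the coset of $b^{-1}$ corresponds to the coset of $b_1^{-1}$. Theorem \ref{hodge}, applied to $(\CG_1,b_1,\mu_1)$, now gives both theorems.\qed

\end{document}
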